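\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\hS}{\widehat S}
\newcommand{\hY}{\widehat Y}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
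\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Fibre-base duality]{Fibre-base duality for elliptic Coulomb branches of linear quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coulomb branch, elliptic curve, Fourier-Mukai transform, lattice polygon}
\subjclass[2020]{Primary: 14H60; Secondary: 14D21, 14F08}

\begin{abstract}
Two five-dimensional linear quiver gauge theories are expected to be dual when their lattice polygons are equivalent under $\SL_2(\ZZ)$. We prove this duality for their elliptic Coulomb branches. The algebras of functions are isomorphic over the whole space of masses and couplings. For general parameters the two branches are open subsets, with complements of codimension at least two, of one smooth affine rational variety, and their symplectic forms are proportional. The branches themselves need not be isomorphic.
\end{abstract}
\maketitle

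\section{Introduction}

\noindent
A {\it quiver polygon} is a convex lattice polygon $\Pi$ lying between the lines $x=0$ and $x=m$, where $m\ge2$, such that for $0\le i\le m$ the line $x=i$ meets $\Pi$ in a lattice segment of length $N_i$, with $N_i\ge2$ for $0<i<m$. It encodes the five-dimensional gauge theory
$$
[N_0]-\SU(N_1)-\cdots-\SU(N_{m-1})-[N_m]
$$
with a bifundamental for each pair of adjacent factors, $N_0$ and $N_m$ flavours at the ends, and Chern-Simons levels read off from the slopes of the boundary. Let $C$ be a complex elliptic curve. The Coulomb branch of the theory compactified on $C$ depends on a point $p$ of the space $P$ of masses and couplings. Such a point attaches an element of $C$ to each primitive boundary segment of $\Pi$, the sum of these elements being zero. We write $M(\Pi)\ra P$ for the resulting family, $M_p(\Pi)$ for its fibres and $\cR(\Pi)$ for the direct image of $\cO_{M(\Pi)}$ on $P$.

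Katz, Mayr and Vafa \cite{kmv} and Aharony, Hanany and Kol \cite{ahk} predicted that polygons which differ by an element of $\SL_2(\ZZ)$ describe the same theory. The basic case is the rotation of a rectangle, known as {\it fibre-base duality}:
\begin{equation}\label{fb}
[N]-\SU(N)^{m-1}-[N]\quad\longleftrightarrow\quad[m]-\SU(m)^{N-1}-[m].
\end{equation}
It exchanges masses with gauge couplings. It has been tested on Seiberg-Witten curves and partition functions \cite{bpty}, and a description of the Coulomb branches by doubly periodic monopoles was proposed in \cite{ch}.

Coulomb branches were constructed algebraically by Braverman, Finkelberg and Nakajima \cite{bfn}. Finkelberg, Matviichuk and Polishchuk \cite{fmp} studied the elliptic version for Dynkin quivers without flavours and related it to moduli of bundles on $C$. Recently Bousseau, Bridgeland and Giovenzana \cite{bbg}, following Kontsevich and Soibelman, studied sheaves on $C$ with two ascending filtrations, or {\it boomerangs}. They showed that the moduli spaces of boomerangs are invariant under $\SL_2(\ZZ)$ and described them for the polygons of del Pezzo type, where they are surfaces. In \cite[\S1.6.3]{bbg} they state the expectation that these spaces are closely related to elliptic Coulomb branches whenever a gauge theory is available. Here we determine this relation for all quiver polygons and deduce the duality.

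Section 2 contains the facts on double filtrations which we need. In section 3 we define $M(\Pi)$, carrying over to $C$ the description of Coulomb branches in codimension one which is proved in \cite{bfn}. In section 4 we compare $M(\Pi)$ with the stack of double filtrations. A Fourier-Mukai transform then gives\\

\noindent{\bf Theorem \ref{main}.}
{\it Let $g\in\SL_2(\ZZ)$ and suppose that $\Pi$ and $g\Pi$ are quiver polygons. Then $\cR(\Pi)\simeq\cR(g\Pi)$ as $\cO_P$-algebras.}\\

No condition on the parameters is needed here. We also obtain the Weyl group of the enhanced flavour symmetry (Corollary \ref{weyl}). In section 6 we turn to the individual Coulomb branches.\\

\noindent{\bf Theorem \ref{general}.}
{\it Let $\Pi$ and $g\Pi$ be quiver polygons and let $p\in P$ be general. There is a smooth affine rational variety $X_p$ of dimension $2\sum_{i=1}^{m-1}(N_i-1)$ which contains $M_p(\Pi)$ and $M_p(g\Pi)$ as open subsets with complements of codimension at least $2$. In particular both have $\cO(X_p)$ as their ring of regular functions.}\\

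This applies to \eqref{fb} for all $m,N\ge2$. The complements cannot be dispensed with: the branch of $[3]-\SU(3)-[3]$ is affine, whereas that of its dual $[2]-\SU(2)-\SU(2)-[2]$ is not (Proposition \ref{example}). In section 7 we show that the two symplectic forms agree on $X_p$ up to a constant factor (Proposition \ref{sympl}).

\section{Double filtrations}

Fix an origin $o\in C$. The {\it class} of an object $F$ of $D^b(C)$ is the pair $(r,d)$ formed by its rank and degree, and $\chi((r,d),(r',d'))=rd'-r'd$. Define $p(F)\in C$ by $\det F\simeq\cO((d-1)o+p(F))$; this is additive in exact triangles. For a list of classes put
$$
a(c_1,\ldots,c_k):=\sum_{i<j}\chi(c_i,c_j).
$$
We use the following standard facts.

\begin{itemize}
\item The stack $\Coh$ of coherent sheaves on $C$ is smooth of dimension $0$. The stack of extensions of $F'$ by $F$ has dimension $\chi(F,F')$. The stack of filtered sheaves with factors of classes $c_1,\ldots,c_k$ is smooth of dimension $a(c_1,\ldots,c_k)$.
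\item The spherical twist in $\cO_C$ and the tensor product with $\cO(o)$ generate a group $\Gamma$ of Fourier-Mukai transforms which acts on classes through all of $\SL_2(\ZZ)$ and preserves $p(F)$ (see \cite{mu,st}). Its elements preserve stability, semistability and the order of phases \cite[\S9]{br}. In particular the semistable sheaves of a given slope correspond, also in families, to the torsion sheaves.
\item If $T$ is a torsion sheaf of length $\ell(T)$ and $n(T)$ is the dimension of its variety of complete flags, then $\dim\Aut T=2n(T)+\ell(T)$ (see \cite{sp}).
\end{itemize}

We call a filtration of a sheaf {\it ascending} if its factors are stable with weakly increasing slopes, torsion sheaves having slope $+\infty$. Its {\it blocks} are the semistable subquotients obtained by collecting the factors of equal slope. The filtration is {\it regular} if each block corresponds to a torsion sheaf of the form $\cO_D$. This is an open condition, and it passes to the subquotients of the filtration. Let $\cF(c_1,\ldots,c_k)$ be the stack of sheaves with a regular ascending filtration whose factors have the primitive classes $c_1,\ldots,c_k$.

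\begin{lem}\label{flat}
The morphism $\cF(c_1,\ldots,c_k)\ra\Coh$ is a finite flat morphism followed by a smooth morphism of relative dimension $a(c_1,\ldots,c_k)$. The finite morphism is \'etale where the factors are pairwise non-isomorphic.
\end{lem}

\begin{proof}
First forget the flags inside the blocks. A complete flag in $\cO_D$ is an ordering of the points of $D$. So this morphism is a base change of a product of maps $C^\ell\ra C^{(\ell)}$, where $C^{(\ell)}$ is the symmetric product.

Now let $F\subset E$ be the subsheaf for which $E/F$ is the last block. Comparing slopes gives $\Ext^1(F,E/F)=\Hom(E/F,F)^*=0$. Hence the relative Quot scheme is smooth of relative dimension $\chi(F,E/F)$ at this point, and we conclude by induction on the number of blocks.
\end{proof}

Let $\Pi$ be any convex lattice polygon and let $w_1,\ldots,w_n$ be its primitive boundary vectors in anticlockwise order. Number them so that $w_1,\ldots,w_k$ and $-w_{k+1},\ldots,-w_n$ are classes of sheaves, and define
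$$
\cX(\Pi):=\cF(w_1,\ldots,w_k)\times_{\Coh}\cF(-w_{k+1},\ldots,-w_n).
$$
Taking $p(F)$ for the factors of the first filtration and $-p(F)$ for those of the second, we get a morphism
$$
\cX(\Pi)\ra P:=\{(p_1,\ldots,p_n)\in C^n\;|\;p_1+\cdots+p_n=0\}.
$$
Let $W(\Pi)$ be the group of permutations of the boundary segments which preserve each side of $\Pi$. For $g\in\SL_2(\ZZ)$ we identify the boundary segments of $\Pi$ and $g\Pi$, so that the two polygons have the same space $P$.

\begin{cor}\label{cm}
The stack $\cX(\Pi)$ is Cohen-Macaulay of pure dimension $2\,{\rm area}(\Pi)$. It is smooth where the $p_j$ are distinct. The action of $W(\Pi)$ on $P$ lifts to $\cX(\Pi)$.
\end{cor}

\begin{proof}
By Lemma \ref{flat} and its proof, $\cX(\Pi)$ is obtained from a smooth stack by the base change $\prod C^\ell\ra\prod C^{(\ell)}$, with one factor for each side. The numbers $a(w_1,\ldots,w_k)$ and $a(-w_{k+1},\ldots,-w_n)$ are twice the areas of the two parts into which the chord $w_1+\cdots+w_k$ divides $\Pi$.
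\end{proof}

The next statement is the invariance found in \cite[Theorem 1.4 and \S1.2]{bbg}. Our stacks allow different families from theirs, so we give the argument.

\begin{prop}\label{fm}
For every $g\in\SL_2(\ZZ)$ there is an isomorphism $\cX(\Pi)\simeq\cX(g\Pi)$ over $P$.
\end{prop}

\begin{proof}
For a scheme $B$ we work in the stable $\infty$-category of perfect complexes on $C\times B$, where cones and fibres are functorial. Choose a starting vertex of $\Pi$ and a real phase for the boundary vector leaving it. This determines weakly increasing phases for all the boundary vectors. Consider diagrams
\begin{equation}\label{boom}
0=R_0\ra R_1\ra\cdots\ra R_n=0
\end{equation}
whose successive cones are fibrewise stable with these classes and phases, and whose blocks are regular.

For a suitable choice, the first $k$ cones are sheaves and the others are sheaves shifted by $[1]$. Then $E=R_k$ is filtered by the $R_j$ for $j\le k$ and also by the fibres of $R_k\ra R_{k+j}$. Conversely, taking cones recovers \eqref{boom} from the two filtrations. So for this choice the diagrams are the objects of $\cX(\Pi)$ over $B$.

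Put $R'_j={\rm cone}(R_1\ra R_{j+1})$ for $j<n$ and $R'_n=0$. This moves the first cone to the end and shifts it by $[2]$. The operation is invertible, since $R_{j+1}$ is the fibre of $R'_j\ra R'_{n-1}$. Applied along a whole side of $\Pi$, it changes the blocks only by even shifts. Hence all choices of vertex and phase give isomorphic stacks over $P$. Finally an element of $\Gamma$ lying over $g$ identifies the diagrams for $\Pi$ with those for $g\Pi$, for some choice of vertex and phase, and does not change the $p_j$.
\end{proof}

\section{The Coulomb branch $M(\Pi)$}

\subsection{The parameters}
From now on $\Pi$ is a quiver polygon. Put $\nu=N_1+\cdots+N_{m-1}$, so that
\begin{equation}\label{area}
2\,{\rm area}(\Pi)=2\nu+N_0+N_m.
\end{equation}
A point $p\in P$ determines the factors of both filtrations. Those of the first are line bundles $U_1,\ldots,U_m$, followed by the points of a divisor $D_m$ of degree $N_m$. Those of the second are line bundles $V_m,\ldots,V_1$, followed by the points of a divisor $D_0$ of degree $N_0$. The degrees of $U_i$ and $V_i$ are the slopes of the lower and upper boundaries of $\Pi$ over $[i-1,i]$. Omitting tensor signs, we write
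$$
\Lambda_i=\cO(D_0)\prod_{j\le i}V_jU_j^{-1},\qquad H_i=\Lambda_iU_i=\Lambda_{i-1}V_i,
$$
$$
L_i^+=H_iU_{i+1}^{-1},\qquad L_i^-=H_{i+1}V_i^{-1}\qquad(0<i<m).
$$
Then $\deg\Lambda_i=N_i$, $\Lambda_m\simeq\cO(D_m)$ and $L_i^+L_i^-=\Lambda_{i-1}\Lambda_{i+1}$.

In the gauge theory, $D_0$, $D_m$ and the $\Lambda_i$ give the masses, the point $p(L_i^+)$ gives the $i$-th coupling, and $k_i=\frac12(\deg L_i^+-\deg L_i^-)$ is the $i$-th Chern-Simons level. The convexity of $\Pi$ says that $\deg L_i^\pm\le N_i$, which is the usual bound $N_{i-1}+N_{i+1}+2|k_i|\le2N_i$.

Let $S$ be the variety of tuples $(p,D_1,\ldots,D_{m-1})$ with $D_i\in|\Lambda_i|$. We have
\begin{equation}\label{base}
S\simeq C^{N_0}\times C^{(N_1)}\times\cdots\times C^{(N_{m-1})}\times C^{N_m}\times C^m,
\end{equation}
where the last factor records the $U_i$, or equally well the $V_i$. Let $S^0\subset S$ be the open set where $D_0+\cdots+D_m$ is reduced, and $S'$ the open set where it is reduced apart from at most one double point. By \eqref{base}, $S\setminus S'$ has codimension at least $2$.

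Fix Poincar\'e bundles for the $U_i$ and $V_i$, and let $T=\GG^{2m}$ act on them by scalars. Let $\delta_0$ be the canonical section of $\cO(D_0)$. The choices of sections $\delta_i\in H^0(\Lambda_i)$ with divisor $D_i$, for $1\le i\le m$, form a $T$-variety $\hS$ over $S$, with
\begin{equation}\label{dimS}
\dim\hS=\nu+N_0+N_m+2m.
\end{equation}

\subsection{The definition}
Let $\hY$ be the variety whose points consist of a point of $\hS$ over $S'$ and sections
$$
y_i\in H^0(L_i^+|_{D_i}),\quad z_i\in H^0(L_i^-|_{D_i})\qquad(0<i<m)
$$
subject to the equations
\begin{equation}\label{yz}
y_iz_i=\delta_{i-1}\delta_{i+1}|_{D_i}
\end{equation}
and to the following open condition.

\medskip
\noindent$(*)$ At a common point of $D_i$ and $D_{i+1}$, either $z_i$ and $y_{i+1}$ are non-zero or $y_i$ and $z_{i+1}$ are non-zero. Terms with index $0$ or $m$ are to be omitted.
\medskip

Solving \eqref{yz} for the remaining variables shows that $\hY\ra\hS$ is smooth of relative dimension $\nu$. Over $S^0$ its fibres are tori, so $\hY$ is irreducible.

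\begin{defn}\label{def}
Let $\cA$ be the sheaf of $T$-invariants in the direct image of $\cO_{\hY}$ on $S$. The {\it elliptic Coulomb branch} is $M(\Pi):={\rm Spec}_S\,\cA$.
\end{defn}

\begin{rem}
The Coulomb branch of \cite{bfn} is affine over $\mathfrak t/W$. It is determined by its restriction to the complement of a subset of codimension $2$, where it reduces to theories of rank one \cite[Theorem 5.26]{bfn}. Definition \ref{def} is this description with $C$ in place of the affine line; compare \cite{fmp}. Indeed, the values of $y_i$ and $z_i$ at the points of $D_i$ are the abelian monopole operators. At a double point of $D_i$ we have a divisor with an invertible function on it, which is the model for pure ${\rm U}(2)$. Where a point of $D_i$ meets a point of $D_{i+1}$, with local equation $t=0$, we have the model $yz=t$ for ${\rm U}(1)$ with one hypermultiplet, times a torus. Its locus $y=z=0$ has been left out, which does not affect the functions.

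Finally, the subtorus of $T$ fixing the $\delta_i$ acts by $(y_i,z_i)\mapsto(c_iy_i,c_i^{-1}z_i)$. Fixing the $\Lambda_i$ and taking invariants is the Hamiltonian reduction which replaces ${\rm U}(N_i)$ by $\SU(N_i)$ \cite[Proposition 3.18]{bfn}.
\end{rem}

\section{$\cX(\Pi)$ for a quiver polygon}

Write $\cX=\cX(\Pi)$. For a point of $\cX$ with sheaf $E$, let $\cU_i\subset E$ be the step with factors $U_1,\ldots,U_i$, and $\cV_i\subset E$ the step with factors $V_m,\ldots,V_{i+1}$. The determinant of $\cU_i\oplus\cV_i\ra E$ is a section $\delta_i$ of $\Lambda_i$. We call the point {\it transversal} if $\cU_i\cap\cV_i=0$, that is $\delta_i\neq0$, for all $i$. This always holds for $i=0$ and $i=m$. The transversal points form an open substack $\cX^{tr}$ with a morphism to $S$.

Let $\hX\ra\cX$ be the $T$-torsor of identifications of the line bundle factors with the Poincar\'e bundles. Then $\hX^{tr}$ maps to $\hS$, and by \eqref{area} and \eqref{dimS}
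\begin{equation}\label{dimX}
\dim\hX=\dim\hS+\nu.
\end{equation}

\subsection{The non-transversal locus}

\begin{prop}\label{nontr}
The locus where $\cU_i\cap\cV_i$ has rank $\rho$ has codimension at least $\rho N_i$ in $\cX$. In particular $\cX\setminus\cX^{tr}$ has codimension at least $2$.
\end{prop}

\begin{proof}
Put $K=\cU_i\cap\cV_i$, $I=\cU_i/K$, $I'=\cV_i/K$ and $Q=E/(\cU_i+\cV_i)$, and fix the class of $K$. Giving $(E,\cU_i,\cV_i)$ amounts to giving these four sheaves and a filtered sheaf with factors $K$, $I\oplus I'$, $Q$. These triples therefore form a stack of dimension
$$
b=\chi(K,I)+\chi(K,I')+\chi(K,Q)+\chi(I,Q)+\chi(I',Q).
$$
A point of $\cX$ over such a triple is given by regular ascending filtrations of $\cU_i$, $E/\cU_i$, $\cV_i$ and $E/\cV_i$. By Lemma \ref{flat} these depend on at most
$$
\dim\cX-\chi(\cU_i,E/\cU_i)-\chi(\cV_i,E/\cV_i)
$$
parameters. Since $\chi$ is skew-symmetric, we have
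$$
\chi(\cU_i,E/\cU_i)+\chi(\cV_i,E/\cV_i)=b+\chi(K,Q).
$$
So the codimension is at least $\chi(K,Q)$. Both $K$ and $Q$ have rank $\rho$, and $\deg Q-\deg K=N_i$. Hence $\chi(K,Q)=\rho N_i$.
\end{proof}

\subsection{The fibres of $\hX^{tr}\ra\hS$}
At a transversal point put
$$
T_i=E/(\cU_i+\cV_i),\qquad G_i=E/(\cU_{i-1}+\cV_i).
$$
Then $T_i$ is a torsion sheaf with divisor $D_i$, the sheaf $G_i$ has rank one, and for $1\le i\le m$ there are exact sequences
\begin{equation}\label{chain}
0\ra V_i\ra G_i\ra T_{i-1}\ra0,\qquad0\ra U_i\ra G_i\ra T_i\ra0.
\end{equation}
Conversely, the sheaves $E_i=E/\cV_i$ are recovered from $E_0=T_0$ and $E_i=E_{i-1}\times_{T_{i-1}}G_i$, and $\cU_i\subset E_i$ is the inverse image of $U_i\subset G_i$. Thus, apart from the condition of regularity, a transversal point is the same thing as a {\it chain} of sequences \eqref{chain} together with complete flags in $T_0$ and $T_m$.

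We have $\det G_i=H_i$. The natural map $\lambda_i:G_i\ra H_i$ has the torsion of $G_i$ as its kernel, and it restricts to $\delta_i$ on $U_i$ and to $\delta_{i-1}$ on $V_i$. Over a fixed point of $\hS$ we may therefore regard $U_i$ and $V_i$ as fixed subsheaves of $H_i$.

\begin{prop}\label{fibres}
Every fibre of $\hX^{tr}\ra\hS$ has dimension at most $\nu$.
\end{prop}

\begin{proof}
There are finitely many possibilities for the isomorphism classes of the $T_i$, for the isomorphism class of the torsion $\tau_i$ of $G_i$, and for the image $J_i$ of $\lambda_i$. Fix all of these, and fix representatives $T_i$.

The first sequence in \eqref{chain} is the pull-back of $0\ra V_i\ra J_i\ra J_i/V_i\ra0$ by a surjection $T_{i-1}\ra J_i/V_i$ whose kernel is isomorphic to $\tau_i$. Every complete flag of this kernel extends to one of $T_{i-1}$. So the kernel depends on at most $n(T_{i-1})-n(\tau_i)$ parameters, and the surjection on at most
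$$
n(T_{i-1})-n(\tau_i)+N_{i-1}-\ell(\tau_i).
$$
The same holds for the second sequence, with $T_i$ and $N_i$. It remains to identify the two middle terms over $J_i$. Both are isomorphic to $J_i\oplus\tau_i$, so this adds
$$
\dim\Aut\tau_i+\dim\Hom(J_i,\tau_i)=2n(\tau_i)+2\ell(\tau_i)
$$
parameters. Altogether the $i$-th pair of sequences depends on at most $n(T_{i-1})+N_{i-1}+n(T_i)+N_i$ parameters.

Now sum over $i$, add $n(T_0)+n(T_m)$ for the two flags, and subtract $\sum_{i=0}^m\dim\Aut T_i=\sum_{i=0}^m(2n(T_i)+N_i)$. The result is $\nu$.
\end{proof}

\subsection{The comparison with $\hY$}
We use minors as coordinates, as in the additive case \cite{gklo,bfn2}. Consider the part of $\hX^{tr}$ over $S'$. Each $x\in C$ lies outside some $D_j$, because $m\ge2$. Near $x$ we then have $E=\cU_j\oplus\cV_j$, so $E$ is locally free.

Choose local bases $u_1,\ldots,u_m$ of $\cU_m$ and $v_1,\ldots,v_m$ of $\cV_0$ adapted to the filtrations. For fixed $0<i<m$ put
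$$
[s,s']=u_1\wedge\cdots\wedge u_{i-1}\wedge s\wedge s'\wedge v_{i+2}\wedge\cdots\wedge v_m,
$$
so that $\delta_{i-1}=[v_i,v_{i+1}]$, $\delta_i=[u_i,v_{i+1}]$ and $\delta_{i+1}=[u_i,u_{i+1}]$. Modulo $\delta_i$, the expressions
$$
y_i=[u_{i+1},v_{i+1}],\qquad z_i=[u_i,v_i]
$$
define sections of $L_i^+|_{D_i}$ and $L_i^-|_{D_i}$. The Pl\"ucker relation for $u_i,u_{i+1},v_i,v_{i+1}$ gives \eqref{yz}. In terms of the chain, these sections are the composites
\begin{equation}\label{comp}
\begin{aligned}
y_i&:U_{i+1}\ra T_i=G_i/U_i\ra H_i/U_i,\\
z_i&:V_i\ra T_i=G_{i+1}/V_{i+1}\ra H_{i+1}/V_{i+1}.
\end{aligned}
\end{equation}
Let $\hX'$ be the open substack on which $(*)$ holds. We have constructed a $T$-equivariant morphism $f:\hX'\ra\hY$ over $\hS$.

\begin{lem}\label{local}
Fix a point of $\hS$ over $S'$. Then \eqref{comp} gives a bijection between the chains satisfying $(*)$ and the fibre of $\hY$. The other chains depend on at most $\nu-1$ parameters, and there are none over $S^0$. For all these chains, $T_0\simeq\cO_{D_0}$ and $T_m\simeq\cO_{D_m}$.
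\end{lem}

\begin{proof}
Away from the divisors $D_j$ we have $G_i=H_i$ and $T_i=0$. So we can work at one point $x$ at a time, and there the chain breaks into independent pieces at each $j$ with $x\notin D_j$.

Suppose first that $x$ lies in $D_i$, possibly doubly, but not in $D_{i\pm1}$. If $0<i<m$, then $G_i=V_i=H_i$ and $G_{i+1}=U_{i+1}=H_{i+1}$ near $x$. The only datum is an isomorphism between the two descriptions $U_{i+1}/V_{i+1}$ and $H_i/U_i$ of $T_i$. This isomorphism is $y_i$, and $z_i$ is its inverse. If $i=0$ or $m$, then $T_i\simeq\cO_{D_i}$ near $x$ and there is nothing to choose.

Now suppose that $x$ is a simple point of both $D_i$ and $D_{i+1}$. Near $x$ we have $T_i=V_i/U_i$ if $i>0$ and $T_{i+1}=U_{i+2}/V_{i+2}$ if $i+1<m$. Moreover $U_{i+1}$ and $V_{i+1}$ have the same image in $H_{i+1}$. There are two cases for $G=G_{i+1}$.

(1) $G$ is torsion-free at $x$. Then $U_{i+1}=V_{i+1}=G(-x)$, so $y_i$ and $z_{i+1}$ vanish at $x$. The data are the identifications of the fibre of $G$ at $x$ with $V_i/U_i$ and with $U_{i+2}/V_{i+2}$. They correspond to arbitrary non-zero values of $z_i$ and $y_{i+1}$.

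(2) $G$ has torsion $\tau\simeq\CC$ at $x$. Then $z_i$ and $y_{i+1}$ vanish at $x$. The torsion maps isomorphically to both $T_i$ and $T_{i+1}$, and $U_{i+1}$ and $V_{i+1}$ are two complements of $\tau$. The data are the resulting isomorphism $T_i\simeq T_{i+1}$ and the difference $c\in\Hom(U_{i+1},\tau)$ of the two splittings. The data with $c\ne0$ correspond bijectively to the pairs of non-zero values of $y_i$ and $z_{i+1}$. Those with $c=0$ violate $(*)$ and have one parameter fewer.

If $i=0$ or $i+1=m$, the same description applies, with one identification and one of the two values omitted.
\end{proof}

\begin{prop}\label{compare}
The stack $\cX$ is integral, and $f$ is an open immersion. The complements of $\hX'$ in $\hX$ and in $\hY$ both have codimension at least $2$.
\end{prop}

\begin{proof}
The complement of $\hX'$ in $\hX$ consists of the non-transversal locus, the points over $S\setminus S'$, and the points where $(*)$ fails. In view of \eqref{dimX}, these have codimension at least $2$ by Proposition \ref{nontr}, Proposition \ref{fibres} and Lemma \ref{local} respectively.

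On $\hX'$ the maps $\lambda_i$ embed $E$, together with its filtrations, in $\bigoplus H_i$. This gives a monomorphism from $\hX'$ to a product of Quot schemes over $\hS$, so $\hX'$ is a separated scheme. It has pure dimension $\dim\hY$, and $f$ is injective by Lemma \ref{local}. Hence $\hX'$ is irreducible and $f$ is dominant. By Corollary \ref{cm}, $\cX$ is then irreducible, generically smooth and Cohen-Macaulay, and therefore integral. As $\hY$ is smooth, Zariski's main theorem shows that $f$ is an open immersion.

A point of $\hY$ outside the image corresponds to a chain whose filtrations are not both regular. By the last assertion of Lemma \ref{local}, it lies over a divisor of $S$ of the form $U_j\simeq U_k$ or $V_j\simeq V_k$. By \eqref{base} such a divisor is irreducible and meets $S^0$, so its inverse image in $\hY$ is irreducible. We must show that this inverse image meets $\hX'$. Since $\hX\setminus\hX'$ has codimension at least $2$, it suffices to find one point of $\cX$ with $U_j\simeq U_k$, respectively $V_j\simeq V_k$. Using $W(\Pi)$ we may assume that $k=j+1$.

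By \eqref{comp}, the extension $\cU_{j+1}/\cU_{j-1}$ of $U_{j+1}$ by $U_j$ is the pull-back under $y_j$ of $0\ra U_j\ra H_j\ra H_j/U_j\ra0$. If $U_j\simeq U_{j+1}$, its class is thus the image of $y_j$ under the coboundary map $H^0(\Lambda_j|_{D_j})\ra H^1(\cO_C)$. This map is surjective because $H^1(\Lambda_j)=0$. So at a general point of the divisor in $\hY$ the extension does not split and both filtrations are regular. The same argument with $z_j$ applies to $V_j\simeq V_{j+1}$.
\end{proof}

\section{The algebra $\cR(\Pi)$}

Regular functions on a Cohen-Macaulay stack extend uniquely across closed subsets of codimension at least $2$. So Proposition \ref{compare} gives, on taking $T$-invariants,

\begin{prop}\label{push}
The direct image of $\cO_{\cX^{tr}}$ on $S$ is $\cA$, and the direct image of $\cO_{\cX}$ on $P$ is $\cR(\Pi)$. \hfill$\square$
\end{prop}

\begin{theorem}\label{main}
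Let $g\in\SL_2(\ZZ)$ and suppose that $\Pi$ and $g\Pi$ are quiver polygons. Then $\cR(\Pi)\simeq\cR(g\Pi)$ as $\cO_P$-algebras.
\end{theorem}

\begin{proof}
Apply Proposition \ref{push} to both polygons and use Proposition \ref{fm}.
\end{proof}

In the same way Corollary \ref{cm} yields

\begin{cor}\label{weyl}
The action of $W(\Pi)$ on $P$ lifts to the algebra $\cR(\Pi)$. \hfill$\square$
\end{cor}

\begin{rem}
For the theories \eqref{fb} we have $W(\Pi)=\fS_N^2\times\fS_m^2$. On the left-hand side only $\fS_N^2$, which permutes the masses, is apparent from Definition \ref{def}; the factor $\fS_m^2$ moves the couplings. Note also that Theorem \ref{main} concerns the functions on the family. We do not assert that their formation commutes with restriction to every special fibre.
\end{rem}

\section{$M_p(\Pi)$ for general $p$}

Let $P^0\subset P$ be the dense open set where the $p_j$ are distinct and no proper non-empty subset of them has sum zero.

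\begin{lem}\label{affine}
Over $P^0$ the stack $\cX$ is a $\GG$-gerbe over a smooth variety $X$, which is affine over $P^0$. The image $X^{tr}$ of $\cX^{tr}$ in $X$ is isomorphic to $M(\Pi)|_{P^0}$.
\end{lem}

\begin{proof}
Let $\widetilde X$ be the $\GG^n$-torsor over $\cX|_{P^0}$ of identifications of all $n$ factors with universal families. Over $P^0$ no factor has a non-zero map to an earlier factor of the same filtration. So the successive extensions have no automorphisms and are parametrized by vector bundles. The pairs $(E,E')$ of sheaves with a filtration of the first and of the second kind, with identified factors, thus form a tower of vector bundles over $P^0$. Now $\widetilde X$ is the scheme of isomorphisms $E\ra E'$ over this tower. Hence it is affine over $P^0$, and it is smooth by Corollary \ref{cm}.

An element of $\GG^n$ which fixes a point of $\widetilde X$ comes from an automorphism of $E$ preserving both filtrations. Each generalized eigenspace is a direct summand of $E$, and computing its determinant from the two filtrations gives a vanishing sum of some of the $p_j$. So there is only one eigenvalue, and the stabilizer is the diagonal $\GG$. The torus $\GG^n/\GG$ therefore acts with trivial stabilizers, hence with closed orbits. It follows that $\widetilde X$ is a principal bundle over its quotient $X$, which is smooth and affine over $P^0$.

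The $\delta_i$ define an affine morphism from $\widetilde X$ to the vector bundle over $P^0$ with fibres $\bigoplus_{0<i<m}H^0(\Lambda_i)$. The transversal locus is the inverse image of the set where all components are non-zero, and this set is a torus bundle over $S|_{P^0}$. Hence $X^{tr}$ is affine over $S|_{P^0}$, and the last assertion follows from Proposition \ref{push}.
\end{proof}

\begin{theorem}\label{general}
Let $\Pi$ and $g\Pi$ be quiver polygons and let $p\in P$ be general. There is a smooth affine rational variety $X_p$ of dimension $2\sum_{i=1}^{m-1}(N_i-1)$ which contains $M_p(\Pi)$ and $M_p(g\Pi)$ as open subsets with complements of codimension at least $2$. In particular both have $\cO(X_p)$ as their ring of regular functions.
\end{theorem}

\begin{proof}
By Proposition \ref{fm} the two polygons give the same variety $X$ over $P^0$. Its general fibre $X_p$ is smooth and affine. By Lemma \ref{affine} and Proposition \ref{nontr}, it contains both branches with complements of codimension at least $2$.

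Since $X$ is irreducible, the part of $X_p$ over $S^0$ is dense for general $p$. It parametrizes divisors $D_i\in|\Lambda_i|$ together with nowhere vanishing sections $y_i$ of $L_i^+|_{D_i}$ up to scalars. So it is open in the product over $i$ of the projectivizations of vector bundles of rank $N_i$ on $|\Lambda_i|\simeq\mathbb P^{N_i-1}$. This gives the irreducibility, the rationality and the dimension.
\end{proof}

\begin{prop}\label{example}
Let $p$ be general.\\
\emph{(a)} If $m=2$, then $M_p(\Pi)=X_p$.\\
\emph{(b)} If $\Pi=[0,3]\times[0,2]$, then $M_p(\Pi)$ is not affine.\\
In particular the Coulomb branches of the dual theories $[3]-\SU(3)-[3]$ and $[2]-\SU(2)-\SU(2)-[2]$ are not isomorphic.
\end{prop}

\begin{proof}
(a) The torsion of $E$ is supported on $D_0\cap D_2$, which is empty for $p\in P^0$. If $\delta_1=0$, then $U_1$ and $V_2$ have the same saturation in $E$. Hence $U_1(D)\simeq V_2(D')$ for some $0\le D\le D_2$ and $0\le D'\le D_0$. This is impossible for $p\in P^0$.

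(b) Here all $U_i$ and $V_i$ have degree $0$. Write $D_0=a_1+a_2$, and define points $x_1\neq x_2$ by $U_1(x_1)\simeq V_2(a_1)$ and $U_2(x_2)\simeq V_1(a_2)$. The bundle $E_2=V_2(a_1)\oplus V_1(a_2)$ contains $V_2\oplus V_1$ with quotient $\cO_{D_0}$, and $U_1\oplus U_2$ with quotient $T_2=\cO_{x_1+x_2}$. Put $G_3=V_3(x_1+x_2)$, which is isomorphic to $U_3(D_3)$. Then $E=E_2\times_{T_2}G_3$ carries two filtrations of the required kind, and $\delta_1=0$ because the image of $U_1$ in $E_2/V_2$ is torsion. So $X_p\setminus M_p(\Pi)$ is non-empty. As it has codimension at least $2$, the variety $M_p(\Pi)$ is not affine.
\end{proof}

\section{The symplectic form on $X_p$}

Fix a general $p$ and a non-zero holomorphic form $dw$ on $C$. Let $S_p=\prod_{0<i<m}|\Lambda_i|$, and let $A\ra S_p$ be the covering obtained by ordering the points $w_{i\alpha}$ of each $D_i$. It is a torsor under an abelian variety, and the covering group is $\fS=\prod\fS_{N_i}$. Let $Z\ra A$ be the torus bundle of non-zero vectors $y_{i\alpha}\in L_i^+|_{w_{i\alpha}}$, taken up to a common scalar for each $i$. Then $Z/\fS$ agrees with $M_p(\Pi)$ over $S^0$. The symplectic form of the Coulomb branch is given there by
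$$
\omega_\Pi=\sum_{i,\alpha}dw_{i\alpha}\wedge d\log f_{i\alpha},\qquad f_{i\alpha}=y_{i\alpha}/\delta_{i+1}(w_{i\alpha}).
$$
This does not depend on local trivializations of the line bundles on $C$. It does not depend on the scalars either, since $\sum_\alpha dw_{i\alpha}=0$.

Call a rational differential form {\it logarithmic} if its pull-back under every dominant generically finite rational map from a smooth variety has at most a logarithmic pole at the generic point of every divisor. This is a birational notion, and it can be tested on a finite covering.

\begin{lem}\label{unique}
The regular logarithmic $2$-forms on $X_p$ are precisely the constant multiples of $\omega_\Pi$.
\end{lem}

\begin{proof}
Locally on the complete variety $A$, the form $\omega_\Pi$ is a sum of terms $dw\wedge d\log f$ with $f$ rational. So it is logarithmic. By Proposition \ref{compare} its regularity can be checked on $\hY$. At a double point of $D_i$, the sum over $\alpha$ is the pull-back of the usual $2$-form on the Hilbert scheme of points of $C\times\CC^*$. Suppose that $w\in D_i$ meets $w'\in D_{i+1}$, and put $t=w-w'$. By $(*)$ and \eqref{yz}, the two functions $f$ concerned are either both units, or units times $t^{-1}$ and $t$. In the second case the polar part is $(dw'-dw)\wedge d\log t=0$. This includes $i=0$ and $i=m-1$, where $w$ or $w'$ is constant.

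Conversely, let $\eta$ be regular and logarithmic, and pull it back to $Z$. It has logarithmic poles along the toric boundary of the fibres, so it is invariant under the torus. Let $\Xi$ be the complexified character group of the torus. As an $\fS$-module it is the sum of the reflection representations of the $\fS_{N_i}$, and so is $H^0(\Omega^1_A)$. The restriction of $\eta$ to the fibres is a function on $A$ with values in $\bigwedge^2\Xi$. It has no poles, as $\eta$ is logarithmic. Hence it is constant, and it is zero because $(\bigwedge^2\Xi)^{\fS}=0$. Modulo forms from $A$ we can therefore write $\eta=\sum_j\beta_j\wedge d\log y^{\xi_j}$, where the $\xi_j$ form a basis of $\Xi$ and $\beta=\sum\beta_j\otimes\xi_j$ is an $\fS$-invariant $\Xi$-valued $1$-form on $A$ with logarithmic poles.

We claim that $\beta$ is regular. Over a divisor where points of two different $D_i$ meet, the fibre coordinates of $\hY$ differ from the $y_{i\alpha}$ only by functions on the base. So there the claim follows from the regularity of $\eta$. Over a divisor $t=w_{i\alpha}-w_{i\alpha'}=0$, decompose $\Xi$ into the root and the part fixed by the reflection. Fibre coordinates are given by the fixed characters and $t^{-1}\log(y_{i\alpha}/y_{i\alpha'})$, so the components of $\beta$ along the fixed characters are regular. The component along the root is anti-invariant, while $dt/t$ is invariant, so it has no residue. This proves the claim.

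Thus $\beta\in(H^0(\Omega^1_A)\otimes\Xi)^{\fS}$, and by Schur's lemma
$$
\eta=\sum_ic_i\sum_\alpha dw_{i\alpha}\wedge d\log y_{i\alpha}+\gamma
$$
with constants $c_i$ and a rational form $\gamma$ on $S_p$. Let $0<i<m-1$. Over the divisor where $w\in D_i$ meets $w'\in D_{i+1}$, condition $(*)$ gives two components of $\hY$. On these the first term has polar parts $c_i\,dw\wedge d\log t$ and $c_{i+1}\,dw\wedge d\log t$. Both must cancel the polar part of $\gamma$, so $c_i=c_{i+1}$. Hence $\eta-c_1\omega_\Pi$ comes from $S_p$, and it is regular there outside a subset of codimension $2$. Since $S_p$ is a product of projective spaces, this form vanishes.
\end{proof}

Applying the lemma to both polygons, we obtain

\begin{prop}\label{sympl}
In the situation of Theorem \ref{general}, the forms $\omega_\Pi$ and $\omega_{g\Pi}$ extend to $X_p$ and differ by a non-zero constant factor. \hfill$\square$
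\end{prop}

\end{document}
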